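\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newcommand{\epc}{This proves Claim~\theclaim.}

\title{\bf\Large Connected greedy colouring in fork-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph \emph{good} when the greedy algorithm colours each of its connected induced subgraphs optimally, whatever connected order is used. Le and Trotignon found the minimal forbidden induced subgraphs for good claw-free graphs. We extend their theorem to fork-free graphs: exactly two graphs, both on six vertices, must be added to the list. The fork is the only connected graph on five vertices that contains a claw and for which a list of this kind exists. We also prove that every good or minimally bad graph with $\chi\geq 4$ satisfies $\chi=\omega$. This answers their question on the chromatic number of minimally bad graphs in the $K_4$-free case.
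\end{abstract}

\section{Introduction}

Given a linear order of the vertices of a graph, the \emph{greedy algorithm} visits the vertices in this order, and colours each one with the least positive integer absent from its earlier neighbours. The number of colours used is at least the chromatic number $\chi$, which is at least the clique number $\omega$.

We say that $G$ \emph{contains} $H$ if some induced subgraph of $G$ is isomorphic to $H$, and that $G$ is \emph{$H$-free} otherwise. A \emph{cograph} is a graph that does not contain $P_4$, the path on four vertices. For cographs, the order is irrelevant.

\begin{theorem}[see \cite{S74,CS79}]\label{th:cograph}
Let $G$ be a cograph. The greedy algorithm uses exactly $\omega(G)$ colours on every order of $G$. If $G$ has at least two vertices, then $G$ or its complement is disconnected.
\end{theorem}

More graphs are coloured optimally if the order is \emph{connected}, meaning that each vertex except the first has an earlier neighbour. Following Le and Trotignon~\cite{LT18}, we call $G$ \emph{good} if, for each connected induced subgraph $H$ of $G$, the greedy algorithm uses $\chi(H)$ colours on each connected order of $H$. Otherwise $G$ is \emph{bad}. A bad graph whose proper induced subgraphs are all good is \emph{minimally bad}. Such a graph $G$ is connected, and it has a \emph{bad order}, that is, a connected order on which more than $\chi(G)$ colours are used.

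Two small bad graphs are the \emph{gem} and the \emph{fish} of Figure~\ref{fig}. The gem is the only bad graph on at most five vertices~\cite{BT94}. In a \emph{parity graph}, any two induced paths with the same ends have lengths of the same parity.

\begin{theorem}[Hertz and de Werra \cite{HW89}]\label{th:HdW}
A parity graph that contains no fish is good. In particular, bipartite graphs are good.
\end{theorem}

The \emph{claw} is the graph $K_{1,3}$; it has a \emph{centre} and three \emph{leaves}. The work closest to ours is the following theorem. As in~\cite{LT18}, we call the graphs in it \emph{obstructions}.

\begin{theorem}[Le and Trotignon \cite{LT18}]\label{th:LT}
The minimally bad claw-free graphs are exactly the members of the twelve families $F_1,\dots,F_{12}$ described in \cite[Section~1]{LT18}. All of them have chromatic number~$3$.
\end{theorem}

Our proofs do not use the description of these families. We only note that each obstruction arises from one of finitely many graphs by subdividing edges. Le and Trotignon ask whether all minimally bad graphs have chromatic number~$3$, and propose good perfect graphs as the next class to describe. The later papers~\cite{MRS18,BBD24} deal mainly with a different question, the existence of at least one optimal connected order. We know of no earlier extension of Theorem~\ref{th:LT}.

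\subsection*{The main result}

The \emph{fork} is obtained from a claw by adding a vertex adjacent to one leaf only. The class of fork-free graphs includes all claw-free graphs and all cographs. We need three more graphs, see Figure~\ref{fig}.

\begin{itemize}
\item Take a claw with centre $c$, and add two vertices $z,z'$ non-adjacent to $c$. Join $z$ to two leaves, and $z'$ to a different pair of leaves. The result is the \emph{domino} if $zz'$ is not an edge, and $F_{13}$ if it is an edge.
\item Take a chordless cycle $cpzr$. Add a vertex $u$ adjacent to $c$ and $p$, and then a vertex $q$ adjacent to $c$ and $u$. The result is $F_{14}$. We specify a copy of it by writing $(c,p,z,r;u,q)$.
\end{itemize}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,v/.style={circle,fill,inner sep=1.5pt},
  every label/.style={font=\small}]
\begin{scope}
\node[v] (a) at (-1,1) {}; \node[v] (b) at (-1,0) {};
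\node[v] (c) at (-0.3,0.5) {}; \node[v] (d) at (0.4,0.5) {};
\node[v] (e) at (1.1,0.5) {};
\draw (a)--(c)--(d)--(e) (b)--(c);
\node at (0,-0.6) {fork};
\end{scope}
\begin{scope}[xshift=4cm]
\node[v] (c) at (0,0) {}; \node[v] (a) at (-1,0) {};
\node[v] (b) at (-0.5,1) {}; \node[v] (d) at (0.5,1) {};
\node[v] (e) at (1,0) {};
\draw (c)--(a)--(b)--(d)--(e)--(c) (b)--(c)--(d);
\node at (0,-0.6) {gem};
\end{scope}
\begin{scope}[xshift=8cm]
\node[v] (a) at (-1,1) {}; \node[v] (b) at (-1,0) {};
\node[v] (c) at (-0.3,0.5) {}; \node[v] (d) at (0.4,1) {};
\node[v] (e) at (0.4,0) {}; \node[v] (f) at (1.1,0.5) {};
\draw (c)--(a)--(b)--(c)--(d)--(f)--(e)--(c) (d)--(e);
\node at (0,-0.6) {fish};
\end{scope}
\begin{scope}[yshift=-2.9cm]
\node[v,label=above:$y_2$] (a1) at (-1,1) {};
\node[v,label=above:$x_0$] (c) at (0,1) {};
\node[v,label=above:$y_1$] (a3) at (1,1) {};
\node[v,label=below:$x_1$] (z) at (-1,0) {};
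\node[v,label=below:$y_0$] (a2) at (0,0) {};
\node[v,label=below:$x_2$] (w) at (1,0) {};
\draw (c)--(a1)--(z)--(a2)--(w)--(a3)--(c)--(a2);
\node at (0,-1.1) {domino};
\end{scope}
\begin{scope}[xshift=4cm,yshift=-2.9cm]
\node[v,label=above:$a_1$] (a1) at (-1,1) {};
\node[v,label=above:$c$] (c) at (0,1) {};
\node[v,label=above:$a_3$] (a3) at (1,1) {};
\node[v,label=left:$z$] (z) at (-1,0) {};
\node[v,label=above right:$a_2$] (a2) at (0,0) {};
\node[v,label=right:$z'$] (w) at (1,0) {};
\draw (c)--(a1)--(z)--(a2)--(w)--(a3)--(c)--(a2);
\draw (z) to[bend right=45] (w);
\node at (0,-1.1) {$F_{13}$};
\end{scope}
\begin{scope}[xshift=8cm,yshift=-2.9cm]
\node[v,label=above:$z$] (z) at (-1,1) {};
\node[v,label=above:$p$] (p) at (0,1) {};
\node[v,label=above:$u$] (u) at (1,1) {};
\node[v,label=below:$r$] (r) at (-1,0) {};
\node[v,label=below:$c$] (c) at (0,0) {};
\node[v,label=below:$q$] (q) at (1,0) {};
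\draw (c)--(r)--(z)--(p)--(u)--(q)--(c)--(p) (c)--(u);
\node at (0,-1.1) {$F_{14}$};
\end{scope}
\end{tikzpicture}
\caption{The small graphs used in the paper}\label{fig}
\end{figure}

\begin{theorem}\label{T1}
The only minimally bad fork-free graphs that contain a claw are $F_{13}$ and $F_{14}$. Consequently, a fork-free graph is good if and only if it contains no obstruction, no $F_{13}$ and no $F_{14}$.
\end{theorem}

In particular, all minimally bad fork-free graphs have chromatic number~$3$. The next theorem needs no forbidden subgraph.

\begin{theorem}\label{T2}
If $G$ is good or minimally bad and $\chi(G)\geq 4$, then $\chi(G)=\omega(G)$. Hence every minimally bad $K_4$-free graph has chromatic number~$3$.
\end{theorem}

Our last result explains the choice of the fork.

\begin{theorem}\label{T3}
For all integers $g$ and $m$, there is a minimally bad graph of maximum degree $3$ and girth at least $g$ with at least $m$ vertices of degree~$3$. For every $m$, there is also a minimally bad perfect graph of maximum degree $3$ with at least $m$ vertices of degree~$3$.
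\end{theorem}

Let $H$ be a connected graph on five vertices that contains a claw and is not the fork. Then $H$ has a cycle or is $K_{1,4}$, so the graphs given by Theorem~\ref{T3} with $g=6$ are $H$-free. Thus the minimally bad $H$-free graphs cannot all be subdivisions of finitely many graphs. The same holds for minimally bad perfect graphs.

Two ideas come from elsewhere. Modules were used to pass from claw-free to fork-free graphs by Lozin and Milani\v{c}~\cite{LM08}, for the stable set problem. They rely on the minimal prime extensions of the claw found in~\cite{BHV04}, and our Lemma~\ref{l:domino} is a statement of the same type, with a direct proof. The proof of Theorem~\ref{T2} borrows a lemma from Lov\'asz's proof of Brooks' theorem~\cite{L75}.

\section{Properties of minimally bad graphs}

We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. A vertex $v\notin M$ is \emph{complete} to a set $M$ if it is adjacent to all of $M$, \emph{anticomplete} to $M$ if it has no neighbour in $M$, and \emph{mixed} on $M$ otherwise. A \emph{module} is a set on which no vertex is mixed. The \emph{anticomponents} of a graph are the vertex sets of the components of its complement. We identify a set of vertices with the subgraph it induces.

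\begin{lemma}\label{l:module}
Let $G$ be a minimally bad graph other than the gem. Then every module $M\subsetneq V(G)$ is a clique.
\end{lemma}

\begin{proof}
We may assume $M\neq\emptyset$. Since $G$ is connected, some vertex is complete to $M$. Since $G$ contains no gem, $M$ is a cograph.

Let $\cal O$ be a bad order of $G$, and let $c_1<\dots<c_t$ be the colours that it gives to $M$. A vertex of $M$ with colour $c_j$ has an earlier neighbour with colour $c_i$ for every $i<j$. This neighbour lies in $M$, because a vertex complete to $M$ has none of the colours $c_1,\dots,c_t$. So, renaming $c_i$ as $i$, we obtain the greedy colouring of $M$ along $\cal O$. By Theorem~\ref{th:cograph}, $M$ contains a clique $K=\{k_1,\dots,k_t\}$.

Let $m_j$ be the first vertex of $M$ with colour $c_j$. The vertices $m_1,\dots,m_t$ appear in this order, and the colours of the earlier neighbours of $m_j$ in $M$ are exactly $c_1,\dots,c_{j-1}$. Let $G'=G\setminus(M\setminus K)$. Order $G'$ by deleting $M$ from $\cal O$ and inserting each $k_j$ at the former place of $m_j$.

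This order is connected. Indeed, a vertex outside $M$ that had an earlier neighbour in $M$ is adjacent to $k_1$ and comes after it. The same holds for $k_2,\dots,k_t$. Finally, $k_1$ has the same earlier neighbours as $m_1$ had.

By induction along the order, each vertex outside $M$ sees the same set of colours on its earlier neighbours as it did in $G$, and $k_j$ sees the same set as $m_j$ did. So the greedy algorithm uses as many colours on $G'$ as on $G$, and this is more than $\chi(G)\geq\chi(G')$. Hence $G'$ is bad, and $M=K$ by minimality.
\end{proof}

\begin{lemma}[see \cite{L75}]\label{l:lovasz}
Let $H$ be a $2$-connected graph of minimum degree at least $3$ that is not complete. Then $H$ has non-adjacent vertices $u,v$ such that $H\setminus\{u,v\}$ is connected.
\end{lemma}

\begin{proof}
Let $a,b$ be non-adjacent. We may assume that $H\setminus\{a,b\}$ is disconnected. Then $H\setminus a$ is connected and has two distinct end-blocks. As $H$ is $2$-connected, each of them contains a neighbour of $a$ that is not a cut vertex of $H\setminus a$. Call these neighbours $u$ and $v$. They are non-adjacent, $H\setminus\{a,u,v\}$ is connected, and it contains a third neighbour of~$a$.
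\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Let $k=\chi(G)\geq 4$, and let $H$ be a minimal induced subgraph of $G$ with $\chi(H)=k$. Every proper induced subgraph of $H$ is good and $(k-1)$-colourable. Like every vertex-critical graph with $\chi=k$, the graph $H$ is $2$-connected and has minimum degree at least $k-1$.

Suppose that $H$ is not complete. Take $u,v$ as in Lemma~\ref{l:lovasz}, and a connected order $\cal O$ of $H\setminus\{u,v\}$. Appending $u$ to $\cal O$ gives a connected order of $H\setminus v$, on which the greedy algorithm uses at most $k-1$ colours. The same is true of $H\setminus u$ when we append $v$. The two colourings agree on $H\setminus\{u,v\}$, and $uv$ is not an edge. Together they form a $(k-1)$-colouring of $H$, a contradiction. So $H$ is complete and $\omega(G)=k$.

The last assertion follows, since a bad graph is not bipartite.
\end{proof}

For $K_4$-free graphs, goodness can therefore be stated without mentioning subgraphs or the chromatic number.

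\begin{corollary}
A connected $K_4$-free graph $G$ is good if and only if the greedy algorithm uses at most three colours on every connected order of $G$.
\end{corollary}

\begin{proof}
If $G$ is good, then $\chi(G)\leq 3$ by Theorem~\ref{T2}. If $G$ is bad, it contains a minimally bad graph $H$. As $H$ is not bipartite, a bad order of $H$ uses at least four colours, and it extends to a connected order of $G$.
\end{proof}

\section{Claws and dominoes in minimally bad graphs}\label{S:3}

In this section, $G$ denotes a minimally bad fork-free graph that contains a claw and is neither $F_{13}$ nor $F_{14}$. We first check that these two graphs belong in Theorem~\ref{T1}.

\begin{lemma}\label{l:two}
The graphs $F_{13}$ and $F_{14}$ are fork-free and minimally bad, and have chromatic number~$3$.
\end{lemma}

\begin{proof}
We use the labels of Figure~\ref{fig}. Both graphs contain a triangle. The sets $\{c,z\}$, $\{a_1,a_2,a_3\}$, $\{z'\}$ form a $3$-colouring of $F_{13}$, while the connected order $[z,z',a_1,a_3,c,a_2]$ gives the colours $1,2,2,1,3,4$. The sets $\{c,z\}$, $\{u,r\}$, $\{p,q\}$ form a $3$-colouring of $F_{14}$, while the connected order $[u,q,c,r,z,p]$ gives the colours $1,2,3,1,2,4$. So both graphs are bad.

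The only vertex of degree $4$ in either graph is the vertex $c$ of $F_{14}$, and its neighbourhood is disconnected. So neither graph contains a gem. As they have six vertices, both are minimally bad.

Each graph has a unique claw, with centre $c$, and every vertex outside $N[c]$ is adjacent to two of its leaves. So both are fork-free.
\end{proof}

The gem and the fish are bad and claw-free. Hence \emph{$G$ contains no gem, no fish, no $F_{13}$ and no $F_{14}$}. In particular, the neighbourhood of every vertex is a cograph. We often use the following restatement of the absence of forks.

\begin{itemize}
\item[$(\ast)$] A vertex outside a claw of $G$ and non-adjacent to its centre is not adjacent to exactly one of its leaves.
\end{itemize}

\begin{lemma}\label{l:domino}
$G$ contains a domino.
\end{lemma}

\begin{proof}
\setcounter{claim}{0}
Let $c$ be the centre of a claw, and let $M$ be the anticomponent of $N(c)$ that contains its leaves. By Theorem~\ref{th:cograph}, $M$ has components $M_1,\dots,M_k$ with $k\geq 2$. Every vertex of $N[c]\setminus M$ is complete to $M$. Set $Z=V(G)\setminus N[c]$.

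\begin{claim}
$k\geq 3$.
\end{claim}

Suppose $k=2$. As $M$ contains three pairwise non-adjacent vertices, we may assume that $M_2$ is not a clique. So $M_2$ has an anticomponent $A$ with at least two vertices. By Theorem~\ref{th:cograph} there is a vertex $u\in M_2\setminus A$, and it is complete to $A$.

Since $A$ is not a clique, Lemma~\ref{l:module} gives a vertex $z$ mixed on $A$. No vertex of $N[c]\setminus A$ is mixed on $A$, so $z\in Z$. The complement of $A$ is connected, so there are non-adjacent $p,q\in A$ such that $z$ is adjacent to $p$ and not to $q$. Let $r\in M_1$. By $(\ast)$ applied to the claw with centre $c$ and leaves $p,q,r$, the vertex $z$ is adjacent to $r$. If $zu$ is an edge, then $u$ and the path $qcpz$ form a gem. Otherwise $(c,p,z,r;u,q)$ is an $F_{14}$. \epc

\begin{claim}\label{c:mixed}
If $z\in Z$ is mixed on $M$, then for some $i$, the vertex $z$ is anticomplete to $M_i$ and complete to $M\setminus M_i$.
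\end{claim}

Any three vertices in distinct components of $M$ are the leaves of a claw with centre $c$. So by $(\ast)$, $z$ is not adjacent to exactly one of them. Say that $z$ has a non-neighbour $q\in M_1$. As $z$ has a neighbour in $M$ and $k\geq3$, it has one outside $M_1$, say $p\in M_2$. For each $r\in M_3\cup\dots\cup M_k$, the triple $\{q,p,r\}$ shows that $z$ is adjacent to $r$. Fix one such $r$. For each $p'\in M_2$, the triple $\{q,p',r\}$ shows that $z$ is adjacent to $p'$. So $z$ is complete to $M\setminus M_1$.

If $z$ has a neighbour in $M_1$, then $M_1$ has an edge $ab$ such that $z$ is adjacent to $a$ and not to $b$. Then $b$ and the claw with centre $z$ and leaves $a,p,r$ contradict $(\ast)$. \epc

\medskip
By Lemma~\ref{l:module}, some vertex $z$ is mixed on $M$. It lies in $Z$, and by Claim~\ref{c:mixed} we may assume that its neighbourhood in $M$ is $M\setminus M_1$. The set $M\setminus M_1$ is not a clique, so some vertex $z'$ is mixed on it. Again $z'\in Z$, and we may assume that its neighbourhood in $M$ is $M\setminus M_2$. Now $c$, $z$, $z'$ and one vertex from each of $M_1,M_2,M_3$ induce a domino or $F_{13}$. The second case is excluded.
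\end{proof}

A domino is bipartite, and we call its two colour classes its \emph{sides}. They can be written $X=\{x_0,x_1,x_2\}$ and $Y=\{y_0,y_1,y_2\}$, so that all edges between $X$ and $Y$ are present except $x_1y_1$ and $x_2y_2$. We set $N_X(w)=N(w)\cap X$ and $N_Y(w)=N(w)\cap Y$.

\begin{lemma}\label{l:attach}
Let $D$ be a domino of $G$ with sides $X,Y$, and let $w\notin D$ have a neighbour in $D$. Then, up to exchanging $X$ and $Y$, we have $|N_X(w)|\geq 2$ and $|N_Y(w)|\leq 1$. Moreover, if $N_Y(w)=\{y\}$, then $N_X(w)=N_X(y)$.
\end{lemma}

\begin{proof}
By $(\ast)$, if $w$ is not adjacent to $y_0$ then $|N_X(w)|\neq 1$, and if $w$ is not adjacent to $x_0$ then $|N_Y(w)|\neq 1$. Up to symmetry, there are three cases.

\smallskip
\noindent{\bf Case 1:} $w$ is adjacent to neither $x_0$ nor $y_0$.

Then $N_X(w)$ is empty or equal to $\{x_1,x_2\}$, and $N_Y(w)$ is empty or equal to $\{y_1,y_2\}$. If neither is empty, then $X\cup\{y_0,y_2,w\}$ induces $F_{13}$. So exactly one is empty, and the conclusion holds.

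\smallskip
\noindent{\bf Case 2:} $w$ is adjacent to $x_0$ and not to $y_0$.

Then $w$ is adjacent to $x_i$ for some $i\in\{1,2\}$, and we may assume $N_Y(w)\neq\emptyset$. The vertex $w$ is not adjacent to both $y_1$ and $y_2$, since it would form a gem with the path $y_ix_0y_{3-i}x_i$. By symmetry, $N_Y(w)=\{y_2\}$. By $(\ast)$ applied to $x_1$ and the claw with centre $x_0$ and leaves $w,y_0,y_1$, the vertex $w$ is adjacent to $x_1$. It is not adjacent to $x_2$, for otherwise $(w,x_0,y_1,x_2;y_2,x_1)$ is an $F_{14}$. So $N_X(w)=\{x_0,x_1\}=N_X(y_2)$.

\smallskip
\noindent{\bf Case 3:} $w$ is adjacent to both $x_0$ and $y_0$.

If $w$ has no other neighbour in $D$, then $x_1$ and the claw with centre $x_0$ and leaves $w,y_1,y_2$ contradict $(\ast)$. So by symmetry $w$ is adjacent to $x_1$. It is not adjacent to $y_1$, since it would form a gem with the path $x_1y_0x_0y_1$. It is adjacent to $x_2$, for otherwise $(y_0,x_0,y_1,x_2;w,x_1)$ is an $F_{14}$. Finally it is not adjacent to $y_2$, since it would form a gem with the path $x_2y_0x_0y_2$. So $N_Y(w)=\{y_0\}$ and $N_X(w)=X=N_X(y_0)$.
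\end{proof}

\section{Proof of Theorem \ref{T1}}

\setcounter{claim}{0}
By Lemma~\ref{l:two} and Theorem~\ref{th:LT}, it is enough to show that no graph $G$ as in Section~\ref{S:3} exists. Suppose that one does. By Lemma~\ref{l:domino}, it contains a domino $D$, with sides $X,Y$ labelled as above. Set
\[
X^*=\{w\in V(G): |N_Y(w)|\geq 2\},\qquad
Y^*=\{w\in V(G): |N_X(w)|\geq 2\}.
\]
Then $X\subseteq X^*$ and $Y\subseteq Y^*$. By Lemma~\ref{l:attach}, the sets $X^*$ and $Y^*$ are disjoint, and their union contains every vertex with a neighbour in $D$. The same lemma shows that, for $j\in\{1,2\}$,
\begin{equation}\label{eq}
\text{no vertex of $Y^*$ is adjacent to both $x_j$ and $y_j$.}
\end{equation}

\begin{claim}\label{c:dom}
$V(G)=X^*\cup Y^*$.
\end{claim}

Otherwise, as $G$ is connected, some vertex $q$ with no neighbour in $D$ has a neighbour $p\in X^*\cup Y^*$. By symmetry, $p\in Y^*$. So $p$ is adjacent to $x_j$ for some $j\in\{1,2\}$, and to a second vertex $x\in X$. By~\eqref{eq}, $p$ is not adjacent to $y_j$. Then $y_j$ and the claw with centre $p$ and leaves $q,x_j,x$ contradict $(\ast)$. \epc

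\begin{claim}\label{c:same}
If $p,p'\in Y^*$ are adjacent, then $N_X(p)=N_X(p')$.
\end{claim}

If $p$ or $p'$ is in $Y$, this is part of Lemma~\ref{l:attach}. So assume that neither is, and that $N_X(p)\neq N_X(p')$. If both sets have size $2$, then by Lemma~\ref{l:attach} neither $p$ nor $p'$ is adjacent to $y_0$, and $X\cup\{y_0,p,p'\}$ induces $F_{13}$. So we may assume $N_X(p)=X$ and $N_X(p')=X\setminus\{x\}$. Choose $j\in\{1,2\}$ with $x_j\neq x$, and let $x'$ be the third vertex of $X$. By~\eqref{eq}, $y_j$ is adjacent to neither $p$ nor $p'$. Hence $(p,x',y_j,x;p',x_j)$ is an $F_{14}$. \epc

\begin{claim}\label{c:mod}
No vertex of $X^*$ is mixed on an edge of $Y^*$.
\end{claim}

Suppose that $pp'$ is an edge of $Y^*$, and that $q\in X^*$ is adjacent to $p$ and not to $p'$. By Claim~\ref{c:same}, $p$ and $p'$ have the same neighbourhood $A$ in $X$. In particular $q\notin X$.

Choose $y,y'\in Y$ so that $A$, $N_X(y)$, $N_X(y')$ are pairwise distinct and one of them is $X$. Explicitly, take $y_1,y_2$ if $A=X$, take $y_0,y_2$ if $A=N_X(y_1)$, and take $y_0,y_1$ otherwise. By Claim~\ref{c:same}, there is no edge between $\{y,y'\}$ and $\{p,p'\}$. So both $X\cup\{y,y',p\}$ and $X\cup\{y,y',p'\}$ induce dominoes, and neither contains $q$.

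As $q\notin Y^*$, it has at most one neighbour in $X$. By Lemma~\ref{l:attach} applied to the first domino, $q$ has at least two neighbours in $\{y,y',p\}$, so it is adjacent to $y$ or $y'$. By the same lemma applied to the second domino, $q$ has at least two neighbours in $\{y,y',p'\}$, so it is adjacent to both $y$ and $y'$. Then $p'$ and the claw with centre $q$ and leaves $y,y',p$ contradict $(\ast)$. \epc

\medskip
By Claims~\ref{c:dom} and~\ref{c:mod}, each component of $Y^*$ is a module of $G$, and so is a clique by Lemma~\ref{l:module}. By symmetry, the same holds for $X^*$. Hence the two ends of any edge inside $X^*$ or inside $Y^*$ have the same closed neighbourhood. An induced path with at least three vertices has no such edge, so it alternates between $X^*$ and $Y^*$. The parity of its length is therefore determined by its ends. Thus $G$ is a parity graph. As $G$ contains no fish, it is good by Theorem~\ref{th:HdW}. This contradiction proves Theorem~\ref{T1}.

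\medskip
The theorem extends to graphs that do contain forks, provided that these arise only by substitution. A graph is \emph{prime} if its only non-empty modules are the singletons and the whole vertex set.

\begin{corollary}
Let $G$ be a graph whose prime induced subgraphs are all fork-free. Then $G$ is good if and only if it contains no obstruction, no $F_{13}$ and no $F_{14}$.
\end{corollary}

\begin{proof}
It is enough to show that a minimally bad induced subgraph $H$ of $G$ is fork-free. We may assume that $H$ is not the gem. Call two vertices of $H$ equivalent if they have the same closed neighbourhood, and form $H^*$ by keeping one vertex of each class. The classes of the vertices of a proper module of $H^*$ form a proper module of $H$. This is a clique by Lemma~\ref{l:module}, so it is a single class. Hence $H^*$ is prime, and so is fork-free. No two vertices of a fork are equivalent, so $H$ is fork-free too.
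\end{proof}

\section{Proof of Theorem \ref{T3}}

\setcounter{claim}{0}
Fix $n\geq 3$ and $t\geq 1$. We build a graph $L$ from $n+1$ disjoint edges $p_1q_1,\dots,p_{n+1}q_{n+1}$, called \emph{rungs}, by adding the following paths with new internal vertices:
\begin{itemize}
\item for $1\leq i<n$, a path of length $2t$ from $p_i$ to $p_{i+1}$, and one from $q_i$ to $q_{i+1}$;
\item the edge $p_np_{n+1}$, and a path of length $2t+1$ from $q_n$ to $q_{n+1}$;
\item a path of length $2t$ from $p_1$ to $q_1$, and one from $q_{n+1}$ to $p_{n+1}$.
\end{itemize}
So $L$ is a chain of cycles glued along the rungs. The first and last cycles have length $2t+1$, and the others are longer and even. Hence $L$ has maximum degree~$3$, girth $2t+1$ and chromatic number~$3$. When $t=1$ it is perfect, since gluing along cliques preserves perfection.

\begin{claim}
$L$ is bad.
\end{claim}

Colour the internal vertices of the path from $p_1$ to $q_1$ in order. They receive $1,2,\dots,1$. Then $q_1$ and $p_1$ receive $2$ and $3$. For $i=1,\dots,n-1$, colour the internal vertices of the two paths from $p_iq_i$ to $p_{i+1}q_{i+1}$ in order. On each path they receive $1,2,\dots,1$, and then $q_{i+1}$ and $p_{i+1}$ receive $2$ and $3$. Finally follow the path from $q_n$ to $q_{n+1}$, and then the path of length $2t$ from $q_{n+1}$ to $p_{n+1}$. The vertex $q_{n+1}$ receives $1$, and the vertex just before $p_{n+1}$ receives $2$. As $p_n$ has colour $3$, the vertex $p_{n+1}$ receives $4$. \epc

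\medskip
Let $H$ be a minimally bad induced subgraph of $L$, with a bad order $\cal O$. Let $p'$ be the neighbour of $p_n$ other than $q_n$ and $p_{n+1}$.

\begin{claim}\label{c:diff}
The vertices $p'$ and $q_n$ are in $H$, come before $p_n$, and receive different colours.
\end{claim}

As $H$ is not bipartite, some vertex $v$ receives colour $4$. It has earlier neighbours with colours $1$, $2$ and $3$. The one with colour $3$, say $u$, has earlier neighbours with colours $1$ and $2$. So $u$ and $v$ both have degree $3$, and $uv$ is a rung or the edge $p_np_{n+1}$.

If $uv$ is a rung, then the two other neighbours of $u$ lie in different components of $L\setminus\{u,v\}$. But both come before $u$, and the vertices before $u$ form a connected set that avoids $u$ and $v$, a contradiction. So $p_n\in\{u,v\}$, and its two neighbours other than $p_{n+1}$ come before it, with colours $1$ and $2$. \epc

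\medskip
For $1\leq i\leq n$, let $B_i$ be the bipartite subgraph of $L$ formed by the rungs $p_iq_i,\dots,p_nq_n$ and the paths that join consecutive ones among them.

\begin{claim}
$B_1\subseteq H$.
\end{claim}

Let $H'$ be the connected subgraph of $H$ induced by the vertices before $p_n$. It contains a path from $p'$ to $q_n$, so $B_{n-1}\subseteq H$. Let $i$ be minimum with $B_i\subseteq H$, and suppose $i>1$. Set $B=B_i\cap H'$, so that $p',q_n\in B$.

Only three edges of $L$ join $B_i\setminus p_n$ to $L\setminus B_i$. One leaves $q_n$ towards $q_{n+1}$, and it is separated from the other two by $B_i$. The other two leave $p_i$ and $q_i$ towards the rung $p_{i-1}q_{i-1}$. They do not reach the same component of $H\setminus B_i$, for otherwise $B_{i-1}\subseteq H$. So each component of $H'\setminus B$ is joined to $B$ by exactly one edge.

Since $\cal O$ is connected, it follows that the first vertex of $B$ has at most one earlier neighbour, and so has colour $1$ or $2$. It also follows that each later vertex of $B$ has all its earlier neighbours in $B$, and has at least one. By induction along $\cal O$, the colouring of $B$ uses colour $1$ on one side of the bipartition of $B_i$ and colour $2$ on the other. The vertices $p'$ and $q_n$ are on the same side, as both are adjacent to $p_n$. This contradicts Claim~\ref{c:diff}. \epc

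\medskip
So $H$ has at least $2(n-2)$ vertices of degree $3$, and girth at least $2t+1$. It is perfect when $t=1$. Taking $n$ large, with $t$ large or $t=1$, proves Theorem~\ref{T3}.

\section{Conclusion}

We have described the good fork-free graphs by their minimal forbidden induced subgraphs. We have not obtained such a description for all graphs. By Theorem~\ref{T3}, it would have to involve graphs with arbitrarily many vertices of degree~$3$, already among perfect graphs of maximum degree~$3$.

We have also not settled the following question of Le and Trotignon~\cite{LT18} in full.

\smallskip
\noindent\textbf{Open question.} Does some minimally bad graph have chromatic number at least~$4$?

\smallskip
By Theorems~\ref{T1} and~\ref{T2} and Lemma~\ref{l:module}, such a graph would satisfy $\chi=\omega$, it would contain a fork, and all its proper modules would be cliques.

\end{document}
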